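\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\N{\mathbb{N}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\F{\mathbb{F}}
\def\cR{\mathcal{R}} \def\cS{\mathcal{S}} \def\cF{\mathcal{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\se}{\mathrm{se}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Coamenability and almost invariant sets for nonsingular relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes proved that strong ergodicity passes to ergodic coamenable subrelations of probability measure-preserving relations. We extend this to all nonsingular relations, as a special case of a theorem whose only hypothesis is coamenability of $\cS\leq\cR$: two maps cannot be separated by almost $\cR$-invariant sets if and only if they can be moved within their $\cR$-classes to maps that cannot be separated by almost $\cS$-invariant sets. For ergodic $\cR$, this property, required of all extensions, characterizes coamenability. We also obtain a relative form of Hayes' theorem, a sharp threshold in terms of the cospectral radius, and a free strongly ergodic action of $\F_2$ in which a coamenable subgroup has infinitely many ergodic components.
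\end{abstract}

\maketitle

\section{Introduction}

By a \emph{relation} on a standard probability space $(X,\mu)$ we mean a Borel equivalence relation $\cR$ with countable classes which is \emph{nonsingular}: saturations of null sets are null. We write pmp for ``probability measure-preserving''. A sequence $(A_n)_n$ of Borel sets is \emph{almost $\cR$-invariant} if $\mu(\gamma A_n\Delta A_n)\to0$ for every $\gamma$ in the full group $[\cR]$. The relation is \emph{strongly ergodic} if every such sequence satisfies $\mu(A_n)(1-\mu(A_n))\to 0$. This notion is due to Connes--Weiss and Schmidt \cite{CW,Sch80,Sch81}. Jones and Schmidt \cite{JS} tied it to the absence of hyperfinite quotients, and Houdayer, Marrakchi and Verraedt \cite{HMV} developed its theory in type $\mathrm{III}$.

The counterpart of strong ergodicity for factors is fullness. Bannon, Marrakchi and Ozawa \cite{BMO} proved that fullness passes to coamenable subfactors with expectation, in every type. This does not settle the question for relations, because the factor of a strongly ergodic relation need not be full \cite{CJ}. Answering a question of Marrakchi, Hayes \cite{Hay26} proved that a coamenable subrelation $\cS$ of a strongly ergodic pmp relation $\cR$ is strongly ergodic on some invariant set of positive measure. In particular, $\cS$ is strongly ergodic if it is ergodic. Earlier special cases include finite index subgroups \cite[Lemma 3.1]{AE} and, in the nonsingular setting, relations obtained from $\cS$ by adjoining an amenable group of automorphisms \cite[Section 4]{HMV}.

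We remove from Hayes' theorem every hypothesis other than coamenability, and we show that this last hypothesis is necessary. Here $\cS\leq\cR$ is \emph{coamenable} if it has a \emph{Reiter sequence}: probability measures $\xi^k_x$ on the classes $[x]_\cR$ whose images in $[x]_\cR/\cS$ are asymptotically independent of the base point $x$ (Definition \ref{defn:coamen}). For pmp relations this is the notion used by Hayes. In general it is implied by coamenability of the inclusion of von Neumann algebras (Lemma \ref{lem:vna}). First, no invariant measure is needed.

\begin{thm}\label{thm:types}
Let $\cS\leq\cR$ be a coamenable inclusion of ergodic nonsingular relations, of any types. Then $\cR$ is strongly ergodic if and only if $\cS$ is.
\end{thm}

Next, one can compare the almost invariant sets of $\cS$ and $\cR$ without assuming that those of $\cR$ are trivial. Let $(Z,\zeta)$ be a standard probability space. Call a Borel map $p\colon Z\to X$ \emph{nonsingular} if $p_*\zeta\ll\mu$. We say that two nonsingular maps $p,q\colon Z\to X$ are \emph{$\cR$-inseparable} if
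\[\zeta(p^{-1}A_n\,\Delta\, q^{-1}A_n)\to0\quad\text{for every almost $\cR$-invariant sequence $(A_n)_n$.}\]
Thus $\cR$ is strongly ergodic exactly when the two coordinate maps of $X\times X$ are $\cR$-inseparable. Our main theorem shows that inseparability for $\cS$ determines inseparability for $\cR$.

\begin{thm}\label{thm:main}
Let $\cS\leq\cR$ be any coamenable inclusion of nonsingular relations. Two nonsingular maps $p,q\colon Z\to X$ are $\cR$-inseparable if and only if there are $\cS$-inseparable maps $p',q'\colon Z\to X$ with $p'(z)\in[p(z)]_\cR$ and $q'(z)\in[q(z)]_\cR$ for almost every $z$.
\end{thm}

Applying this to relative products gives a statement about relative strong ergodicity, in the sense of \cite[Definition 2.1]{Io}. Let $\varphi\colon X\to Y$ be a Borel map to a standard Borel space. We say that $\cS$ is \emph{strongly ergodic on $E\subseteq X$ relative to $\varphi$} if for every almost $\cS$-invariant sequence $(A_n)_n$ there are Borel sets $B_n\subseteq Y$ with
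\[\mu(E\cap(A_n\Delta\varphi^{-1}B_n))\to0.\]
We omit ``on $E$'' when $E=X$. Let $X_\varphi(\cS)$ be the essential union of all such sets $E$. By exhaustion, it is a countable disjoint union of them. When $Y$ is a point we denote it by $X_\se(\cS)$; it is then the union of the strongly ergodic components of $\cS$ of positive measure.

\begin{thm}\label{thm:relative}
Suppose that $\varphi\colon X\to Y$ maps $\cR$-classes into the classes of some countable Borel equivalence relation on $Y$, and that $\cR$ is strongly ergodic relative to $\varphi$. If $\cS\leq\cR$ is coamenable, then $X_\varphi(\cS)$ is $\cS$-invariant and every Reiter sequence concentrates on it:
\[\lim_{k\to\infty}\int_X\xi^k_x(X_\varphi(\cS))\,d\mu(x)=1.\]
In particular $X_\varphi(\cS)$ has positive measure, and it is conull if $\cS$ is ergodic.
\end{thm}

This applies to relations that are far from strongly ergodic. For instance, suppose that the almost invariant sequences of $\cR$ all come from one homomorphism to a hyperfinite relation, a situation closely related to the Jones--Schmidt property \cite{JS,IS}. Then the same holds for every ergodic coamenable subrelation, after adjoining a countable partition to $\varphi$.

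As in \cite{Hay24}, an inclusion is \emph{everywhere coamenable} if its restriction to every set of positive measure is coamenable. Part (i) of the next corollary extends \cite[Theorem 1.2 and Corollary 1.3]{Hay26} to all types. Part (iii), with $Y$ a point, recovers \cite[Corollary 1.4]{Hay26}.

\begin{cor}\label{cor:apps}
\begin{enumerate}[(i)]
\item If $\cR$ is strongly ergodic and $\cS\leq\cR$ is coamenable, then $X_\se(\cS)$ has positive measure. It is conull if the inclusion is everywhere coamenable.
\item If $\cS\leq\cR$ is coamenable, $\cS$ is ergodic, and the Maharam extension of $\cR$ is strongly ergodic, then so is the Maharam extension of $\cS$. In particular $\cS$ has type $\mathrm{III}_1$.
\item Let $\varphi\colon X\to Y$ be a factor map of pmp actions of a countable group $\Gamma$, with $\Gamma\actson X$ strongly ergodic relative to $\varphi$. Let $\cS$ be the orbit relation of a coamenable subgroup $\Lambda$. Then $X_\varphi(\cS)$ is conull. If $\Lambda\actson X\times_YX$ is ergodic, then $\Lambda\actson X$ is strongly ergodic relative to $\varphi$.
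\end{enumerate}
\end{cor}

Coamenability passes to extensions $\widetilde\cS\leq\widetilde\cR$ of an inclusion (see Section \ref{sec:prelim}). Any hypothesis with this permanence property that yields the results above must imply coamenability.

\begin{thm}\label{thm:converse}
Let $\cS\leq\cR$ with $\cR$ ergodic. The following are equivalent:
\begin{enumerate}[(i)]
\item $\cS\leq\cR$ is coamenable;
\item the conclusion of Theorem \ref{thm:main} holds for every extension $\widetilde\cS\leq\widetilde\cR$.
\end{enumerate}
If $\cR$ is strongly ergodic, they are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item for every strongly ergodic extension $\widetilde\cR$, the relation $\widetilde\cS$ has an ergodic component of positive measure.
\end{enumerate}
If $\cR$ is pmp, it is enough to consider pmp extensions.
\end{thm}

\subsection{Connections to spectral gap.}
Ab\'ert \cite[Theorem 1]{Ab} proved a theorem which implies that if a pmp action of a finitely generated group has spectral gap, then every coamenable subgroup has finitely many ergodic components. For strongly ergodic actions, Hayes obtains countably many components, all strongly ergodic. We show that this number can be infinite, and that this statement about groups, unlike Theorem \ref{thm:types}, does need an invariant probability measure.

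\begin{thm}\label{thm:examples}
\begin{enumerate}[(i)]
\item There are a free, strongly ergodic pmp action of $\F_2$ and a coamenable subgroup of $\F_2$ that has infinitely many ergodic components.
\item There are a strongly ergodic nonsingular action of a countable group and a coamenable subgroup that acts trivially on a nonatomic set of positive measure.
\end{enumerate}
\end{thm}

Ab\'ert's actual hypothesis is an inequality between spectral radii, and it has a pointwise analogue for relations. Let $\cR$ be pmp and let $\nu$ be a symmetric, countably supported probability measure on $[\cR]$. Let $\alpha(\nu)$ be its averaging operator on $L^2(X)$, and $\beta(\nu)$ the norm of $\alpha(\nu)$ on functions of mean zero. The \emph{cospectral radius} of $\cS\leq\cR$ at $x$ \cite{AFH} is
\[\rho^\cS_\nu(x)=\limsup_{n\to\infty}r_{2n}(x)^{1/2n},\qquad r_n(x)=\nu^{*n}(\{\gamma:\gamma x\in[x]_\cS\}).\]

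\begin{thm}\label{thm:threshold}
For every $\cS\leq\cR$, almost every $x$ with $\rho^\cS_\nu(x)>\beta(\nu)$ lies in $X_\se(\cS)$. The strict inequality cannot be replaced by a weak one.
\end{thm}

Coamenable inclusions are those with $\|\rho^\cS_\nu\|_\infty=1$ for all generating $\nu$ \cite[Theorem 1.1]{Hay24}, so they form the endpoint of this range.

\subsection{Strategy of the proof.}
The proofs in \cite{BMO,Hay26} use weak containment and a reduction to finite index. Ours uses neither, nor any spectral gap theorem. We first find one almost $\cS$-invariant sequence of finite partitions which separates two given maps wherever any such sequence can. We then record, for each $x$, the distribution of this partition under $\xi^k_x$. This gives an almost $\cR$-invariant map into a Euclidean sphere, and a random hyperplane turns that map into an almost $\cR$-invariant set. If $p,q$ are $\cR$-inseparable, the distributions at $p(z)$ and $q(z)$ must therefore nearly agree. This forces the two classes to contain $\cS$-inseparable points.

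The minimization in the first step is in the spirit of \cite[Lemma 3.4]{BMO}. Gaussian half-spaces were used to produce almost invariant sets by Connes and Weiss \cite{CW}; we use them in the form of the hyperplane rounding of Goemans and Williamson \cite{GW}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

All sets and maps are Borel, and inclusions of sets are understood modulo null sets. Fix a relation $\cR$ on $(X,\mu)$. By the Feldman--Moore theorem \cite[Theorem 1]{FM}, every countable Borel equivalence relation is the orbit relation of a countable group of Borel automorphisms. Fix such a group $G=\{g_1,g_2,\dots\}$ for $\cR$, and define a probability measure on $\cR$ by
\[m=\sum_{j\geq1}2^{-j}(\id,g_j)_*\mu .\]
A subset of $\cR$ is $m$-null exactly when its first projection is null. Hence the class of $m$ does not depend on $G$, and neither do the notions below.

A \emph{labeling} is a map $\ell$ from $X$ to a finite set. For $\cS\leq\cR$ put
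\[\partial_\cS(\ell)=m(\{(x,y)\in\cS:\ell(x)\neq\ell(y)\}),\qquad\partial_\cS(A)=\partial_\cS(1_A).\]
A sequence of labelings $\ell_n$, whose ranges may vary, is \emph{almost $\cS$-invariant} if $\partial_\cS(\ell_n)\to0$. By absolute continuity, for sets this agrees with the definition in the introduction. If $p,q$ are nonsingular and $(p(z),q(z))\in\cS$ almost everywhere, then $(p,q)_*\zeta\ll m|_\cS$. Therefore
\begin{equation}\label{eq:related}
\text{pointwise $\cS$-equivalent nonsingular maps are $\cS$-inseparable.}
\end{equation}

\begin{defn}\label{defn:coamen}
A \emph{field} is a map $\xi\colon\cR\to[0,1]$ such that $\xi_x=\xi(x,\cdot)$ is a probability measure on $[x]_\cR$ for every $x$. For $\cS\leq\cR$ set
\[\|\xi_x-\xi_y\|_\cS=\sum_{C\in[x]_\cR/\cS}|\xi_x(C)-\xi_y(C)|,\qquad D_\cS(\xi)=\int_\cR\|\xi_x-\xi_y\|_\cS\,dm(x,y).\]
A \emph{Reiter sequence} is a sequence of fields with $D_\cS(\xi^k)\to0$. The inclusion is \emph{coamenable} if it has one.
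\end{defn}

Any Borel family of probability measures on the sets $[x]_\cR/\cS$ lifts to a field: represent each class by its first point in the list $g_1x,g_2x,\dots$. Taking square roots then shows that, for pmp relations, Definition \ref{defn:coamen} is the condition of \cite[Theorem 1.1(iv) and Theorem 3.5]{Hay24}. The next lemma is a standard convexity argument. It shows that our results apply under the definition of \cite{BMO}, and it is not used later.

\begin{lem}\label{lem:vna}
If there is a conditional expectation $\Phi$ from the basic construction $\ip{L(\cR),L(\cS)}$ onto $L(\cR)$, then $\cS\leq\cR$ is coamenable.
\end{lem}

\begin{proof}
Let $L^\infty(\cR/\cS)$ consist of the bounded functions $F(x,u)$ on $\cR$ that depend on $u$ only through $[u]_\cS$. As multiplication operators on $L^2(\cR)$, they commute with $L^\infty(X)$ and with the right action of $L(\cS)$. Since $L^\infty(X)$ is maximal abelian in $L(\cR)$, the map $\Phi$ restricts to a positive, unital, $L^\infty(X)$-linear map $L^\infty(\cR/\cS)\to L^\infty(X)$. It is equivariant for the action of $G$ on the variable $x$.

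Suppose there is no Reiter sequence. Then for some $k$ and $\eps>0$, all fields satisfy $\sum_{j\leq k}\int\|\xi_x-\xi_{g_jx}\|_\cS\,d\mu\geq\eps$. The fields form a convex set, so Hahn--Banach separation in $L^1(\cR/\cS)^k$ gives real $F_1,\dots,F_k\in L^\infty(\cR/\cS)$ with
\[\sum_{j\leq k}\int\sum_u(\xi_x(u)-\xi_{g_jx}(u))F_j(x,u)\,d\mu(x)\geq\eps\quad\text{for all $\xi$.}\]
Put $w_j=d(g_j)_*\mu/d\mu$, $w=1+\sum_jw_j$ and $F(x,u)=\sum_j\big(F_j(x,u)-w_j(x)F_j(g_j^{-1}x,u)\big)$. Changing variables and taking each $\xi_x$ to be a point mass, we get $\int\inf_uF(x,u)\,d\mu\geq\eps$. But $F/w$ is bounded, and
\[w\,\Phi(F/w)=\sum_j\big(\Phi(F_j)-w_j\cdot\Phi(F_j)\circ g_j^{-1}\big)\]
dominates $\inf_uF(\cdot,u)$ and has integral zero. This is a contradiction.
\end{proof}

An \emph{extension} of $\cR$ is a relation $\widetilde\cR$ on some $(\widetilde X,\widetilde\mu)$, with a nonsingular map $\theta\colon\widetilde X\to X$ that sends almost every $\widetilde\cR$-class bijectively onto an $\cR$-class. We let $\widetilde\cS$ be the set of pairs in $\widetilde\cR$ whose image lies in $\cS$. A Reiter sequence for $\cS\leq\cR$ lifts through these bijections to one for $\widetilde\cS\leq\widetilde\cR$.

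\section{Inseparable maps}

Fix $\cS\leq\cR$. We say that $p,q\colon Z\to X$ are $\cS$-inseparable \emph{on} $W\subseteq Z$ if their restrictions to $W$ are. This property passes to subsets and to countable unions, and it is transitive in the maps.

\subsection{Maps into spheres}
Inseparability is defined using sets, but it controls maps into spheres with constants independent of the dimension.

\begin{lem}\label{lem:sphere}
Let $p,q$ be $\cS$-inseparable. For every $\eps>0$ there is $M<\infty$ such that, for every $d$ and every map $f$ from $X$ to the unit sphere of $\R^d$,
\[\int_Z\|f(p(z))-f(q(z))\|_2\,d\zeta\leq\eps+M\int_\cS\|f(x)-f(y)\|_2\,dm .\]
In particular, $\zeta(\{\ell_n\circ p\neq\ell_n\circ q\})\to0$ for every almost $\cS$-invariant sequence of labelings.
\end{lem}

\begin{proof}
Put $s(A)=\zeta(p^{-1}A\Delta q^{-1}A)$. By inseparability there is $\delta>0$ such that $\partial_\cS(A)\leq\delta$ implies $s(A)\leq\eps/\pi$. Since $s\leq 1$, it follows that
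\[s(A)\leq\eps/\pi+\partial_\cS(A)/\delta\quad\text{for all $A$.}\]
Apply this to $A=\{x:\ip{f(x),v}>0\}$ and average over a standard Gaussian vector $v\in\R^d$. Two unit vectors $a,b$ at angle $t$ are separated by $v^\perp$ with probability $t/\pi$, and
\[\|a-b\|_2/\pi\leq t/\pi\leq\|a-b\|_2/2.\]
This gives the inequality with $M=\pi/(2\delta)$. For the last assertion, let $f(x)$ be the basis vector indexed by $\ell_n(x)$.
\end{proof}

\subsection{The inseparable part}

\begin{lem}\label{lem:part}
For nonsingular $p,q\colon Z\to X$ there is a largest set $I_\cS(p,q)\subseteq Z$ on which they are $\cS$-inseparable. Given countably many such pairs $(p_i,q_i)$, there are labelings $\ell_n$ such that:
\begin{enumerate}[(a)]
\item for almost every $(x,y)\in\cS$, we have $\ell_n(x)=\ell_n(y)$ for all large $n$;
\item for every $i$ and almost every $z\notin I_\cS(p_i,q_i)$, we have $\ell_n(p_i(z))\neq\ell_n(q_i(z))$ for all large $n$.
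\end{enumerate}
\end{lem}

\begin{proof}
Consider first a single pair. Put $U(\ell)=\{z:\ell(p(z))=\ell(q(z))\}$ and
\[b_n=\inf\{\zeta(U(\ell)):\partial_\cS(\ell)\leq1/n\}.\]
The numbers $b_n$ increase to a limit $b$, and every almost $\cS$-invariant sequence $(\ell_n')$ satisfies $\liminf_n\zeta(U(\ell'_n))\geq b$. Choose an almost $\cS$-invariant sequence $(\ell_n)$ such that $U_n=U(\ell_n)$ satisfies $\zeta(U_n)\to b$.

If $(\ell_n')$ is almost $\cS$-invariant, so is the sequence of product labelings $(\ell_n,\ell_n')$, and $U((\ell_n,\ell'_n))=U_n\cap U(\ell_n')$. Hence
\begin{equation}\label{eq:min}
\zeta(U_n\setminus U(\ell'_n))\to0 .
\end{equation}
Take $\ell_n'=\ell_{k_n}$ for an arbitrary sequence $k_n\geq n$. As $\zeta(U_n)$ and $\zeta(U_{k_n})$ have the same limit, \eqref{eq:min} gives $\zeta(U_n\Delta U_{k_n})\to0$. So $(U_n)$ is Cauchy in the measure algebra; let $I$ be its limit.

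By \eqref{eq:min}, the maps $p,q$ are $\cS$-inseparable on $I$. If they are $\cS$-inseparable on $W$, then Lemma \ref{lem:sphere} gives $\zeta(W\setminus U_n)\to0$, so $W\subseteq I$. Thus $I=I_\cS(p,q)$. Passing to a subsequence along which $\partial_\cS(\ell_n)$ and $\zeta(U_n\Delta I)$ are summable, we obtain (a) and (b) from the Borel--Cantelli lemma.

For countably many pairs, apply this to the disjoint union of countably many copies of $Z$, with positive weights summing to one.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{A uniform estimate}
Given $p,q\colon Z\to X$ and $\cS\leq\cR$, define
\[P_\cS(z)=\{gp(z): g\in G\text{ and }z\in I_\cS(gp,hq)\text{ for some }h\in G\}\subseteq[p(z)]_\cR.\]
These are the points in the class of $p(z)$ that have an $\cS$-inseparable partner in the class of $q(z)$. The following estimate does not assume coamenability.

\begin{thm}\label{thm:estimate}
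Let $p,q$ be $\cR$-inseparable. For every $\eps>0$ there is $M<\infty$ such that, for every subrelation $\cS\leq\cR$ and every field $\xi$,
\[\int_Z\xi_{p(z)}(P_\cS(z))\,d\zeta(z)\geq1-\eps-M\sqrt{D_\cS(\xi)}.\]
\end{thm}

\begin{proof}
Let $M$ be given by Lemma \ref{lem:sphere} for the relation $\cR$. Fix $\cS$ and $\xi$. Let $\ell_n$ be the labelings given by Lemma \ref{lem:part} for $\cS$ and the pairs $(gp,hq)$ with $g,h\in G$. Define finite probability vectors
\[a_n(x)=(\ell_n)_*\xi_x .\]

\emph{Claim 1. For almost every $(x,y)\in\cR$, we have $\limsup_n\|a_n(x)-a_n(y)\|_1\leq\|\xi_x-\xi_y\|_\cS$.}

Since $\cR$ is nonsingular, we may assume that Lemma \ref{lem:part}(a) holds for all $\cS$-equivalent pairs in $[x]_\cR$. Given $\tau>0$, choose a finite $F\subseteq[x]_\cR$ with $\xi_x(F),\xi_y(F)\geq1-\tau$. For large $n$, the labeling $\ell_n$ is constant on $F\cap C$ for each $\cS$-class $C$. Then
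\[\|a_n(x)-a_n(y)\|_1\leq2\tau+\sum_C|\xi_x(F\cap C)-\xi_y(F\cap C)|\leq4\tau+\|\xi_x-\xi_y\|_\cS .\]

\emph{Claim 2. For almost every $z$, we have $\liminf_n\frac12\|a_n(p(z))-a_n(q(z))\|_1\geq1-\xi_{p(z)}(P_\cS(z))$.}

Let $F\subseteq[p(z)]_\cR\setminus P_\cS(z)$ and $F'\subseteq[q(z)]_\cR$ be finite. If $gp(z)\in F$, then $z$ lies in none of the sets $I_\cS(gp,hq)$. By Lemma \ref{lem:part}(b), the sets $\ell_n(F)$ and $\ell_n(F')$ are therefore disjoint for large $n$. Evaluating both probability vectors on $\ell_n(F)$ gives
\[\tfrac12\|a_n(p(z))-a_n(q(z))\|_1\geq\xi_{p(z)}(F)-\big(1-\xi_{q(z)}(F')\big).\]
The claim follows by letting $F$ and $F'$ increase.

Now let $f_n(x)=\sqrt{a_n(x)}$, a unit vector. Any probability vectors $a,b$ satisfy
\[\|\sqrt a-\sqrt b\|_2^2\leq\|a-b\|_1\leq2\|\sqrt a-\sqrt b\|_2 .\]
We apply in turn Claim 2 with Fatou's lemma, Lemma \ref{lem:sphere} with Cauchy--Schwarz, and Claim 1 with the reverse Fatou lemma:
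\begin{align*}
\int_Z\big(1-\xi_{p(z)}(P_\cS(z))\big)\,d\zeta&\leq\liminf_n\int_Z\|f_n(p(z))-f_n(q(z))\|_2\,d\zeta\\
&\leq\eps+M\limsup_n\Big(\int_\cR\|a_n(x)-a_n(y)\|_1\,dm\Big)^{1/2}\\
&\leq\eps+M\sqrt{D_\cS(\xi)}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $p',q'$ exist. Almost $\cR$-invariant sequences are almost $\cS$-invariant, so $p',q'$ are $\cR$-inseparable. By \eqref{eq:related} for $\cR$, so are $p,q$.

Conversely, let $p,q$ be $\cR$-inseparable. Applying Theorem \ref{thm:estimate} along a Reiter sequence and letting $\eps\to0$, we see that $P_\cS(z)$ is nonempty for almost every $z$. So there is a partition $(Z_{g,h})_{g,h\in G}$ of $Z$ with $Z_{g,h}\subseteq I_\cS(gp,hq)$. Set $p'=gp$ and $q'=hq$ on $Z_{g,h}$.
\end{proof}

\subsection{Relative strong ergodicity}
Let $\varphi\colon X\to Y$ map $\cR$-classes into the classes of a countable Borel equivalence relation. Disintegrate $\mu=\int\mu_y\,d\varphi_*\mu(y)$. In this subsection
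\[Z=X\times X,\qquad\zeta=\int\mu_y\otimes\mu_y\,d\varphi_*\mu(y),\]
and $p,q$ are the coordinate maps. Call $E$ \emph{good} if $\cS$ is strongly ergodic on $E$ relative to $\varphi$.

For sets $E,A\subseteq X$, put $a(y)=\mu_y(E\cap A)$ and $b(y)=\mu_y(E\setminus A)$. Then
\[\min_{B\subseteq Y}\mu(E\cap(A\Delta\varphi^{-1}B))=\int\min(a,b)\,d\varphi_*\mu,\qquad
\zeta((E\times E)\cap(p^{-1}A\Delta q^{-1}A))=2\int ab\,d\varphi_*\mu.\]
As $\min(a,b)^2\leq ab\leq\min(a,b)$, along any sequence of sets $A$ one of these quantities tends to zero exactly when the other does. In particular,
\begin{equation}\label{eq:good}
\text{$E$ is good if and only if $p,q$ are $\cS$-inseparable on $E\times E$.}
\end{equation}

\begin{lem}\label{lem:good}
Let $g,h\in[\cR]$.
\begin{enumerate}[(i)]
\item If $gp,gq$ are $\cS$-inseparable on $E\times E$, then $gE\subseteq X_\varphi(\cS)$.
\item The set $X_\varphi(\cS)$ is $\cS$-invariant.
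\item For almost every $z\in I_\cS(gp,hq)$, we have $gp(z)\in X_\varphi(\cS)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Apply the Feldman--Moore theorem to the relation on $Y$. After splitting $E$ into countably many pieces, we may assume that $\varphi\circ g=t\circ\varphi$ on $E$ for a Borel automorphism $t$ of $Y$. Let $(A_n)$ be almost $\cS$-invariant. The computation above, applied to $g^{-1}A_n$, gives sets $B_n\subseteq Y$ with
\[\mu(E\cap(g^{-1}A_n\Delta\varphi^{-1}B_n))\to0.\]
The images of these sets under $g$ are $gE\cap(A_n\Delta\varphi^{-1}(tB_n))$. Their measures tend to zero because $g$ is nonsingular. So $gE$ is good.

(ii): If $E$ is good and $\sigma\in[\cS]$, then $\sigma p,\sigma q$ are $\cS$-inseparable on $E\times E$, by \eqref{eq:related} and \eqref{eq:good}. Now use (i).

(iii): Suppose that $W=\{z\in I_\cS(gp,hq):gp(z)\notin X_\varphi(\cS)\}$ is not null, and put $J=I_\cS(gp,gq)$. Give $X^3$ the measure $\int\mu_y^{\otimes3}\,d\varphi_*\mu(y)$, and let
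\[V=\{(x_1,x_2,x'):(x_1,x')\in W\text{ and }(x_2,x')\in W\}.\]
On $V$, the maps $gx_1$ and $gx_2$ are each $\cS$-inseparable from $hx'$, hence from one another. The image of the measure on $V$ under $(x_1,x_2)$ has a density with respect to $\zeta$, and $gp,gq$ are $\cS$-inseparable on the set where this density is positive. Thus $(x_1,x_2)\in J$ for almost every point of $V$.

Choose a Borel map $s\colon Y\times[0,1]\to X$ such that $s(y,\cdot)$ sends Lebesgue measure to $\mu_y$. Put $E_r=\{x:(x,s(\varphi(x),r))\in W\}$. By Fubini's theorem,
\[\int_0^1\mu(E_r)\,dr=\zeta(W)>0,\qquad\int_0^1\zeta((E_r\times E_r)\setminus J)\,dr=0 .\]
So for some $r$, the set $E_r$ is not null and $E_r\times E_r\subseteq J$. By (i), $gE_r\subseteq X_\varphi(\cS)$. This contradicts the definition of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Invariance is Lemma \ref{lem:good}(ii). By \eqref{eq:good} for $\cR$, the maps $p,q$ are $\cR$-inseparable. By Lemma \ref{lem:good}(iii), $P_\cS(z)\subseteq X_\varphi(\cS)$ for almost every $z$. Since $p_*\zeta=\mu$, Theorem \ref{thm:estimate} gives
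\[\int_X\xi_x(X_\varphi(\cS))\,d\mu\geq1-\eps-M\sqrt{D_\cS(\xi)}\]
for every field $\xi$. This proves the limit formula. If $X_\varphi(\cS)$ were null, its $\cR$-saturation would be null and the left side would vanish.
\end{proof}

\subsection{Consequences}
Suppose that $Y$ is a point. If $E$ is good, then every $\sigma E$ with $\sigma\in[\cS]$ is good with the same choice of $B_n$. Hence
\begin{equation}\label{eq:saturate}
\text{the $\cS$-saturation of a good set is good.}
\end{equation}
An invariant set $E$ of positive measure is good exactly when $\cS|_E$ is strongly ergodic. So $X_\se(\cS)$ is indeed the union of the strongly ergodic components of positive measure, of which there are countably many.

\begin{proof}[Proof of Theorem \ref{thm:types}]
If $\cS$ is strongly ergodic, so is any larger relation. If $\cR$ is strongly ergodic, Theorem \ref{thm:relative} gives a strongly ergodic component of $\cS$ of positive measure. It is conull because $\cS$ is ergodic.
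\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:apps}]
(i): The first assertion is contained in Theorem \ref{thm:relative}. For the second, suppose that $E=X\setminus X_\se(\cS)$ is not null. Since $\cR$ is ergodic, there is a retraction $r\colon X\to E$ with $r(x)\in[x]_\cR$ almost everywhere. By \eqref{eq:related}, preimages under $r$ of almost $\cR|_E$-invariant sequences are almost $\cR$-invariant. So $\cR|_E$ is strongly ergodic. The first assertion, applied to $\cS|_E\leq\cR|_E$, yields a strongly ergodic component of $\cS$ inside $E$, a contradiction.

(ii): The Maharam extension $\widetilde\cR$ is the skew product on $X\times\R$ by the logarithm of the Radon--Nikodym cocycle. We equip $X\times\R$ with a probability measure $\widetilde\mu$ in the product class. Then $\widetilde\cR$ is an extension of $\cR$, and $\widetilde\cS$ is the Maharam extension of $\cS$. By (i), $\widetilde\cS$ has a strongly ergodic component $E$ of positive measure.

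The translations $T_s$ of the second coordinate are automorphisms of $\widetilde\cS$. So the continuous function $s\mapsto\widetilde\mu(E\cap T_sE)$ takes only the values $0$ and $\widetilde\mu(E)$, and it is therefore constant. Thus $E=E_0\times\R$ for an $\cS$-invariant set $E_0$, which is conull. Finally, an ergodic relation has type $\mathrm{III}_1$ exactly when its Maharam extension is ergodic.

(iii): Choose probability measures $\eta_k$ on $\Gamma$ whose images in $\Gamma/\Lambda$ are asymptotically invariant, and put $\xi^k_x=\sum_g\eta_k(g)\delta_{g^{-1}x}$. The class $[g^{-1}x]_\cS$ depends only on $g\Lambda$, so
\[\|\xi^k_x-\xi^k_{\gamma x}\|_\cS\leq\sum_{c\in\Gamma/\Lambda}|\eta_k(c)-\eta_k(\gamma c)|\to0\quad\text{for all $\gamma\in\Gamma$.}\]
Thus $(\xi^k)$ is a Reiter sequence. Since $\mu$ is invariant, $\int\xi^k_x(E)\,d\mu=\mu(E)$ for every $E$. Theorem \ref{thm:relative} now gives $\mu(X_\varphi(\cS))=1$.

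By \eqref{eq:good}, the set $I_\cS(p,q)\subseteq X\times_YX$ is not null. By \eqref{eq:related}, it is invariant under the diagonal action of $\Lambda$. If that action is ergodic, then $I_\cS(p,q)$ is conull, and $X$ is good by \eqref{eq:good}.
\end{proof}

\section{Optimality}

\subsection{Necessity of coamenability}
We use a Bernoulli extension indexed by $\cR/\cS$. Bernoulli extensions of relations appear in \cite{BHI}, and the argument below is a version for relations of the theorem of Kechris and Tsankov \cite{KT} on generalized Bernoulli shifts.

For a countable set $V$, the space $L^2([0,1]^V)$ is the orthogonal sum, over finite $J\subseteq V$, of the spaces $\bigotimes_{c\in J}L^2_0([0,1])$. Write $F=\sum_JF_J$ accordingly, and define $\eta^F\in\ell^1(V)$ by
\[\eta^F(c)=\sum_{J\ni c}\frac{\|F_J\|_2^2}{|J|}.\]
Then $\|\eta^F\|_1$ is the variance of $F$. By Cauchy--Schwarz,
\begin{align}
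\|\eta^F-\eta^{F'}\|_1&\leq(\|F\|_2+\|F'\|_2)\|F-F'\|_2,\label{eq:eta1}\\
|\ip{F,F'}|&\leq\sum_{c\in V}\sqrt{\eta^F(c)\eta^{F'}(c)}\quad\text{if $F$ has mean zero.}\label{eq:eta2}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Coamenability passes to extensions. So (i) implies (ii) by Theorem \ref{thm:main}, and (i) implies (iii) by Corollary \ref{cor:apps}.

Now suppose that $\cS\leq\cR$ is not coamenable. Let
\[\widetilde X=\{(x,\omega):x\in X,\ \omega\in[0,1]^{[x]_\cR/\cS}\},\qquad\theta(x,\omega)=x.\]
By ergodicity, the number $N$ of $\cS$-classes in $[x]_\cR$ is almost surely constant. Enumerating them in order of appearance in $g_1x,g_2x,\dots$ identifies $\widetilde X$ with $X\times[0,1]^N$, which we give the product measure. Let $\widetilde\cR$ consist of the pairs $((x,\omega),(y,\omega))$ with $(x,y)\in\cR$. The lifts of the elements of $G$ act on fibers by permuting coordinates. Hence $\widetilde\cR$ is an extension of $\cR$, and it is pmp if $\cR$ is.

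\emph{Claim. $\widetilde\cR$ is strongly ergodic relative to $\theta$.}

Let $(A_n)$ be almost $\widetilde\cR$-invariant, and put $F_n(x)=1_{A_n}(x,\cdot)$. Then $\int_\cR\|F_n(x)-F_n(y)\|_2^2\,dm\to0$. By \eqref{eq:eta1}, the vectors $\eta^n_x=\eta^{F_n(x)}\in\ell^1([x]_\cR/\cS)$ satisfy
\begin{equation}\label{eq:etainv}
\int_\cR\|\eta^n_x-\eta^n_y\|_1\,dm\to0 .
\end{equation}
The function $v_n(x)=\|\eta^n_x\|_1\leq1$ is the variance of $1_{A_n}$ on the fiber over $x$. So it suffices to prove that $\int v_n\,d\mu\to0$.

If this fails, a subsequence of $(v_n)$ converges weakly in $L^2(X)$ to some $v\neq0$. By Mazur's lemma we may replace the $\eta^n$ by convex combinations of tails of this subsequence, so that $\|\eta^n_x\|_1\to v(x)$ in $L^2(X)$ while \eqref{eq:etainv} still holds. Then $v$ is $\cR$-invariant, hence a positive constant. Normalize each $\eta^n_x$, replacing it by the point mass at $[x]_\cS$ when it is zero. This produces a Reiter sequence, a contradiction. The claim follows.

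By the claim and \eqref{eq:good}, the two coordinate maps of $\widetilde X\times_X\widetilde X$ are $\widetilde\cR$-inseparable. The function $\psi(x,\omega)=\omega([x]_\cS)$ is $\widetilde\cS$-invariant. Testing against the invariant sets $\{\psi\leq r\}$ with $r$ rational shows that $\widetilde\cS$-inseparable maps $p',q'$ satisfy $\psi\circ p'=\psi\circ q'$. But for almost every $(x,\omega,\omega')$, no coordinate of $\omega$ equals a coordinate of $\omega'$. So (ii) fails.

Finally, let $\cR$ be strongly ergodic. By the claim, an almost $\widetilde\cR$-invariant sequence is asymptotic to some sequence $(\theta^{-1}B_n)$. Then $(B_n)$ is almost $\cR$-invariant, hence trivial. So $\widetilde\cR$ is strongly ergodic. As $\psi$ is uniformly distributed, $\widetilde\cS$ has no ergodic component of positive measure, and (iii) fails.
\end{proof}

\subsection{The cospectral threshold}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
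Let $E=X\setminus X_\se(\cS)$, and let $p,q$ be the coordinate maps of $X\times X$. By Lemma \ref{lem:good}(iii), the set $I_\cS(p,q)$ meets $E\times X$ in a null set. Take labelings $\ell_k$ for this pair from Lemma \ref{lem:part}, and put $A_{k,i}=E\cap\ell_k^{-1}(i)$. Property (b) gives $\sum_i\mu(A_{k,i})^2\to0$. Since $E$ is $\cS$-invariant, property (a) and Fatou's lemma give
\[\int_Er_n\,d\mu\leq\liminf_k\sum_i\ip{\alpha(\nu)^n1_{A_{k,i}},1_{A_{k,i}}}\leq\liminf_k\sum_i\big(\mu(A_{k,i})^2+\beta(\nu)^n\mu(A_{k,i})\big)\leq\beta(\nu)^n .\]
For $t>\beta(\nu)$, the function $\sum_nt^{-n}r_n$ is therefore integrable on $E$. Hence $\rho^\cS_\nu\leq\beta(\nu)$ almost everywhere on $E$.

For sharpness, let $\Lambda\leq\Gamma$ be any countable groups, and let $\nu$ be a symmetric generating measure on $\Gamma$. Let $\rho=\lim_n\nu^{*2n}(\Lambda)^{1/2n}$, which is the norm of $\nu$ on $\ell^2(\Gamma/\Lambda)$. Let $\cS\leq\cR$ be the orbit relations of $\Lambda\leq\Gamma$ on $[0,1]^{\Gamma/\Lambda}$. Then $\rho^\cS_\nu\geq\rho$ everywhere. On the other hand, \eqref{eq:eta2} gives $|\ip{\alpha(\nu)F,F}|\leq\rho\|F\|_2^2$ for $F$ of mean zero, so $\beta(\nu)\leq\rho$. Yet $X_\se(\cS)$ is null, because the coordinate at the coset $\Lambda$ is $\cS$-invariant.
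\end{proof}

\subsection{Ergodic components of coamenable subgroups}
We use two standard facts: coamenability of subgroups is transitive \cite{MP}, and ergodic pmp actions of groups with property (T) are strongly ergodic \cite{Sch81}.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(i): Let $H=\mathrm{SL}_3(\Z)$ act by translation on $K=\mathrm{SL}_3(\Z_2)$, where $\Z_2$ denotes the $2$-adic integers. The action is ergodic for Haar measure, hence strongly ergodic. Let $K_j$ be the principal congruence subgroup of level $2^j$, with $K_0=K$, and put $C_j=K_{j-1}\setminus K_j$ for $j\geq1$. The measure of $C_j$ is positive and at most $2^{1-j}$. So
\[X=\bigsqcup_{j\geq1}C_j\times\Z/j\Z\]
has finite measure, which we normalize. Identify $K$, modulo null sets, with $\bigsqcup_jC_j\times\{0\}$. Let $H$ act on $X$ by translation on $K$ and trivially elsewhere, and let $t(x,i)=(x,i+1)$. This defines a pmp action of $\Gamma=H*\ip{t}$. It is strongly ergodic by \eqref{eq:saturate}, since $K$ meets almost every orbit.

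Let $\Gamma_k$ be generated by the groups $t^nHt^{-n}$ with $|n|\leq k$. Then $\Gamma_\infty=\bigcup_k\Gamma_k$ is normal in $\Gamma$ with quotient $\Z$. Define
\[E_j=C_j\times\{\lfloor j/2\rfloor\},\qquad\Lambda=\{g\in\Gamma_\infty:gE_j=E_j\text{ for all }j\}.\]
The $E_j$ are disjoint $\Lambda$-invariant sets of positive measure, so $\Lambda$ has infinitely many ergodic components.

\emph{Claim. $\Lambda\cap\Gamma_k$ has finite index in $\Gamma_k$ for every $k$.}

Let $\cF$ be the finite family of sets $t^nQ$, where $|n|\leq k$ and $Q$ is a coset of $K_{2k+1}$ in $K$. Each such $Q$ is either contained in a single $C_j$ with $j\leq2k+1$, or equal to $K_{2k+1}=\bigcup_{j\geq2k+2}C_j$. In the second case the sets $t^nQ$ with $|n|\leq k$ are pairwise disjoint. It follows that any two members of $\cF$ are equal or disjoint.

The group $t^nHt^{-n}$ permutes the members of $\cF$ that make up $t^nK$, and it acts trivially outside $t^nK$. So $\Gamma_k$ permutes $\cF$ and acts trivially outside $\bigcup\cF$. If $j\leq2k+1$, then $E_j$ is a union of members of $\cF$. If $j\geq2k+2$, then $k<\lfloor j/2\rfloor<j-k$, so $E_j$ is disjoint from $\bigcup\cF$. Thus $\Lambda$ contains the kernel of the action of $\Gamma_k$ on $\cF$, which proves the claim.

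By the claim, each $\Gamma_k$ has a finite orbit in $\Gamma_\infty/\Lambda$. The uniform measures on these orbits show that $\Lambda$ is coamenable in $\Gamma_\infty$, and hence in $\Gamma$.

To pass to $\F_2$, write $\Gamma$ as a quotient of some $\F_r$ with $2\leq r<\infty$, and embed $\F_r$ in $\F_2$ with finite index. The preimage $\Lambda'$ of $\Lambda$ is coamenable in $\F_2$. The induced action $\F_2\actson X'$ contains $X$ as an $\F_r$-invariant set of positive measure that meets every orbit. It is strongly ergodic by \eqref{eq:saturate}, and the sets $E_j$ are $\Lambda'$-invariant.

Finally, take the product with the Bernoulli shift on $[0,1]^{\F_2}$, which makes the action free. The orthogonal complement of $L^2(X')$ in the product is a multiple of the regular representation, so it has no almost invariant vectors. Hence the product is still strongly ergodic.

(ii): Keep $H\actson K$ as above. Let $\Gamma=(\bigoplus_\Z H)\rtimes\ip{t}$ be the wreath product $H\wr\Z$. It acts on $\Z\times K$ by
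\[(h_i)_i\cdot(n,x)=(n,h_nx),\qquad t\cdot(n,x)=(n+1,x).\]
The action is nonsingular for any probability measure equivalent to the product measure, and it is strongly ergodic by \eqref{eq:saturate}. The subgroup $\Lambda=\bigoplus_{i\geq0}H$ is coamenable, as observed by Monod and Popa \cite[Theorem 1]{MP}: the uniform measures on $\{t^{-n}\Lambda:N\leq n<2N\}$ are asymptotically invariant. It acts trivially on $\{-1\}\times K$.
\end{proof}

\end{document}
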